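\documentclass[12pt]{article}
\title{Operator limit of the circular beta ensemble\\ via an independent clock}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{natbib}
\bibpunct[, ]{(}{)}{,}{a}{}{,}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\eps}{\varepsilon}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\FF}{{\mathcal F}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\Sineb}{\operatorname{Sine}_{\beta}}
\newcommand{\Sineop}{\mathtt{Sine}_{\beta}}
\newcommand{\Circop}{\mathtt{Circ}_{\beta,n}}
\newcommand{\Dirop}{\mathtt{Dir}}
\newcommand{\res}{{\mathtt{r}\,}}
\newcommand{\HS}{\textup{HS}}

\begin{document}
\maketitle

\begin{abstract}
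We give a short proof of the theorem of Valk\'o and Vir\'ag on the rate at which the circular beta operator converges to the $\Sineb$ operator. The random walk behind the finite ensemble has exactly the law of hyperbolic Brownian motion observed at random times that are independent of it. The theorem then follows from one pointwise bound on an integral kernel, and its rate $\log^6 n/n$ improves to $\log^2 n/n$.
\end{abstract}

\section{Introduction}

\cite{VV17} realized both the circular beta ensemble and its scaling limit, the $\Sineb$ process, through the spectra of random Dirac operators. Each operator is built from a path in the hyperbolic plane $\HH$. A random walk with $n$ steps produces the operator $\Circop$ of the finite ensemble. A hyperbolic Brownian motion $\cB$, run in logarithmic time, produces the operator $\Sineop$. After a change of basis their inverses become integral operators $\res\Circop$ and $\res\Sineop$ on a common $L^2$ space. The definitions are recalled in Section \ref{s:op}.

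The main theorem of \cite{VV20} embeds the walks in $\cB$ by stopping times, in such a way that the squared Hilbert-Schmidt distance of the inverses is eventually at most $\log^6 n/n$. We give a short proof, which also lowers the power of the logarithm. We use the same filtration as that paper: $\FF_t$ is generated by $\cB$ up to time $t$ and by a uniform random variable $U$ independent of $\cB$.

\begin{theorem}\label{thm:main}
Fix $\beta>0$. There are stopping times $0=\tau_{n,n}<\tau_{n,n-1}<\dots<\tau_{n,0}=\infty$, all of them functions of $U$ alone, such that for each $n\ge 1$ the sequence $\cB(\tau_{n,n}),\dots,\cB(\tau_{n,0})$ is distributed as the random walk that defines $\Circop$.

Build $\Circop$ from this walk, so that its path is $\cB(\tau_{n,\lceil(1-t)n\rceil})$, $t\in[0,1)$, and build $\Sineop$ from $\cB$. Then there is an a.s.~finite random $C$ such that
\begin{equation}\label{main}
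\|\res\Sineop-\res\Circop\|_{\HS}^2\le C\,\frac{\log^2 n}{n}\qquad\text{for all } n\ge 3.
\end{equation}
In particular, the left side is at most $\log^6 n/n$ for all $n\ge N$, with an a.s.~finite random $N$.
\end{theorem}

As in \cite{VV20}, the bound passes to the spectra. List the eigenvalues $\lambda_k$, $k\in\ZZ$, of $\Sineop$ in increasing order, with $\lambda_1$ the smallest positive one. Do the same for the eigenvalues $\lambda_{k,n}$ of $\Circop$.

\begin{corollary}\label{cor:ev}
With the coupling and the constant of Theorem \ref{thm:main}, almost surely
\[
\sum_{k\in\ZZ}\left(\lambda_k^{-1}-\lambda_{k,n}^{-1}\right)^2\le C\,\frac{\log^2 n}{n}\qquad\text{for all } n\ge 3.
\]
\end{corollary}

The estimate of that paper on the dependence on $\beta$ takes only a few more lines.

\begin{theorem}\label{thm:beta}
Build all the operators $\Sineop$, $\beta>0$, from $\cB$. For each $\kappa>0$ there is an a.s.~finite $C$ such that whenever $\beta,\beta'\ge\kappa$ and $\delta=|\frac4\beta-\frac4{\beta'}|\in(0,\frac13]$,
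\[
\|\res\Sineop-\res\mathtt{Sine}_{\beta'}\|_{\HS}^2\le C\delta\log(1/\delta).
\]
\end{theorem}

\subsection*{Structure of the paper}

The proof of Theorem \ref{thm:main} has three steps.

First, a step of the walk has exactly the law of $\cB$ at an independent time, which is a sum of exponential random variables (Section \ref{s:step}). This comes from computing the Laplacian of the step density. The two operators are therefore driven by the same path and differ only in their clocks (Section \ref{s:path}).

Second, the clock of the walk is a sum of independent variables, and a Chernoff bound shows that it stays close to the logarithmic clock (Section \ref{s:clock}).

Third, both kernels are obtained by inserting the clocks into one explicit random function $G$. We bound $G$ and its increments using L\'evy's modulus of continuity for real Brownian motion (Section \ref{s:kernel}). Section \ref{s:proof} combines these bounds and integrates. The proof of Theorem \ref{thm:beta} is in Section \ref{s:beta}.

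From earlier work on these operators the proof takes only the formula for the kernel. The other inputs are textbook facts: It\^o's formula, the symmetry of the heat kernel, and the three properties of real Brownian motion stated in Section \ref{s:kernel}.

\subsection*{Historical background}

\cite{KN} described the circular beta ensemble by independent Verblunsky coefficients, whose laws are those of the steps of the walk. Its point process limit was found by \cite{KS}, and the bulk limit $\Sineb$ of the Gaussian beta ensemble by \cite{VV09}. The two limits agree, see \cite{Nakano} and \cite{VV17}.

A coupling of the walk with hyperbolic Brownian motion is outlined in \cite{Virag14}, and the quantitative theorem is due to \cite{VV20}. We keep their overall plan, which is to embed the walk, control the embedding times, and apply a modulus of continuity. Their embedding compares the step law with the heat kernel at a fixed time, both in total variation and in stochastic order, and corrects the discrepancy with a hitting time. The last steps of the walk get a second embedding. The operators are then truncated, and the pieces are estimated by comparing the paths with a geodesic. The present proof needs no heat kernel estimates, hitting times, second embedding, or comparison with a geodesic, and one pointwise inequality covers the whole kernel.

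\cite{LV} extended the Hilbert-Schmidt convergence, without a rate, to the circular Jacobi ensemble. \cite{Kwak} recently constructed another coupling of $\Circop$ and $\Sineop$, for which $n$ times the left side of \eqref{main} has a positive finite a.s.~limit. That result is sharper than \eqref{main}, and we do not recover it. Its proof passes through a third operator built from samples of the Brownian path, and uses estimates for products of coupled transfer matrices and Gaussian concentration for the first variation of the kernel. A random walk coupling also appears in the work of \cite{LQVV} on pair correlations; we have not compared it with ours.

The analytic identity behind our coupling is classical. The transition operator of one step of the walk is a Berezin transform of the disk, which \cite{Berezin} wrote as an infinite product of resolvents of the hyperbolic Laplacian. For the recursion \eqref{rec} see also \citet[Chapter 2]{HKZ}. Lemma \ref{lem:step} is Berezin's formula in probabilistic language, and we include its proof. The size bounds in Lemma \ref{lem:rate} go back to \cite{VV17}; we prove them together with matching bounds on increments.

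\section{Stochastic differential operators}\label{s:op}

The definitions in this section are those of \cite{VV17, VV20}. We write $\HH=\{x+iy:y>0\}$.

\subsection{Dirac operators}

Let $x+iy:[0,1)\to\HH$ be measurable and locally bounded, and let $q\in\R$. Put
\[
X=\frac1{\sqrt y}\begin{pmatrix}1&-x\\0&y\end{pmatrix},\qquad
J=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad
u_0=\binom10,\qquad u_1=\binom{-q}{-1}.
\]
The operator $\mathtt D=\Dirop(x+iy,\infty,q)$ acts by $f\mapsto 2(X^\top X)^{-1}Jf'$. Its boundary conditions at $0$ and $1$ are given by the vectors $u_0$ and $u_1$, which represent the points $\infty,q\in\partial\HH$ and satisfy $u_0^\top Ju_1=1$. For the paths considered below, the inverse $\res\mathtt D$ of $X\mathtt DX^{-1}$ is the integral operator on $L^2([0,1),\R^2)$ with kernel
\begin{equation}\label{kernel}
K(s,t)=\frac12\,X(s)u_0\,\big(X(t)u_1\big)^\top
=\frac{1}{2\sqrt{y(s)y(t)}}\begin{pmatrix}x(t)-q&-y(t)\\0&0\end{pmatrix}
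\end{equation}
for $s<t$, and $K(s,t)=K(t,s)^\top$ for $s>t$. For Theorems \ref{thm:main} and \ref{thm:beta} this may be taken as the definition of $\res\mathtt D$.

\subsection{Stochastic operators}

From now on $\cB=x+iy$ is hyperbolic Brownian motion started at $i$:
\begin{equation}\label{sde}
dx=y\,d\widetilde W,\qquad dy=y\,dW,\qquad x(0)=0,\quad y(0)=1,
\end{equation}
with independent standard real Brownian motions $W$ and $\widetilde W$. It converges a.s.~to a real boundary point $q=\cB(\infty)$. Set
\[
\nu=4/\beta,\qquad \theta(u)=\nu\log(1/u)\quad\text{for }0<u\le1.
\]
Then $\Sineop=\Dirop\big(\cB(\theta(1-t)),\infty,q\big)$.

For $\gamma>0$ let $\mu_\gamma$ be the probability measure on the unit disk with Lebesgue density $\frac\gamma\pi(1-|z|^2)^{\gamma-1}$. It is rotation invariant, and under it $|z|^2$ has the Beta$(1,\gamma)$ distribution. To take a \emph{$\mu_\gamma$-step} from $b\in\HH$, identify $\HH$ isometrically with the Poincar\'e disk so that $b$ becomes the origin, and move to a point with law $\mu_\gamma$.

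The walk $b_0,\dots,b_n$ starts at $b_0=i$. It reaches $b_{n-1}$ by independent $\mu_\gamma$-steps with $\gamma=\beta k/2$ for $k=n-1,\dots,1$, in this order. It then jumps to a boundary point $b_n$, which is uniform in the disk model centered at $b_{n-1}$. We set $\Circop=\Dirop(b_{\lfloor nt\rfloor},\infty,b_n)$.

By \cite{VV17}, both operators are a.s.~self-adjoint with Hilbert-Schmidt inverses. The spectrum of $\Sineop$ is the $\Sineb$ process. The spectrum of $\Circop$ has the law of $n\Lambda_n+2\pi n\ZZ$, where $\Lambda_n$ is the set of angles of the circular beta ensemble of size $n$.

\subsection{One path with two clocks}

For $s,t\ge0$ define
\[
G(s,t)=\frac{\cB(t)-q}{\sqrt{y(s)y(t)}}.
\]
Let $\tilde\theta:(0,1]\to[0,\infty)$ be nonincreasing, and let $\mathtt D=\Dirop\big(\cB(\tilde\theta(1-t)),\infty,q\big)$. In the variables $u=1-s$ and $v=1-t$, the nonzero row of \eqref{kernel} is $\frac12(\Re G,-\Im G)$ evaluated at $(\tilde\theta(u),\tilde\theta(v))$. The triangles $s<t$ and $s>t$ contribute equally to the Hilbert-Schmidt norm, so
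\begin{equation}\label{HS}
\|\res\Sineop-\res\mathtt D\|_{\HS}^2
=\frac12\int_0^1\!\int_0^u\big|G(\theta(u),\theta(v))-G(\tilde\theta(u),\tilde\theta(v))\big|^2\,dv\,du.
\end{equation}

Below, $C$ stands for an a.s.~finite random constant that may change from line to line. It never depends on $n$, $k$ or the time variables.

\section{Coupling construction}

\subsection{Single step coupling}\label{s:step}

Let $\xi_0,\xi_1,\dots$ be independent exponential random variables with mean one. For $\gamma>0$ set
\begin{equation}\label{T}
\rho_\gamma=\frac{\gamma(\gamma+1)}2,\qquad T_\gamma=\sum_{j=0}^\infty\frac{\xi_j}{\rho_{\gamma+j}}.
\end{equation}
The series for the mean telescopes, and we get
\begin{equation}\label{moments}
ET_\gamma=\frac2\gamma,\qquad
\operatorname{Var}T_\gamma=\sum_{j=0}^\infty\rho_{\gamma+j}^{-2}\le\frac{ET_\gamma}{\rho_\gamma}\le\frac4{\gamma^3}.
\end{equation}

\begin{lemma}\label{lem:step}
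Run a hyperbolic Brownian motion, independent of $T_\gamma$, from the origin of the Poincar\'e disk. Its position at time $T_\gamma$ has law $\mu_\gamma$.
\end{lemma}

\begin{proof}
In the disk the generator is $L=\frac18(1-|z|^2)^2\Delta$, where $\Delta$ is the Euclidean Laplacian. The semigroup $P_t$ is symmetric with respect to the hyperbolic area $4(1-|z|^2)^{-2}d^2z$. With respect to this area $\mu_\gamma$ has the bounded density
\[
f_\gamma(z)=\frac{\gamma}{4\pi}(1-|z|^2)^{\gamma+1}.
\]
On functions of $r=|z|^2$ we have $2L=(1-r)^2(r\partial_r^2+\partial_r)$, so
\[
2L(1-r)^a=a(a-1)(1-r)^a-a^2(1-r)^{a+1}.
\]
For $a=\gamma+1$ this reads
\begin{equation}\label{rec}
Lf_\gamma=\rho_\gamma\,(f_\gamma-f_{\gamma+1}).
\end{equation}
Let $B$ be hyperbolic Brownian motion in the disk, with any starting point. By \eqref{rec} and It\^o's formula,
\[
e^{-\rho_\gamma t}f_\gamma(B(t))+\int_0^t\rho_\gamma e^{-\rho_\gamma s}f_{\gamma+1}(B(s))\,ds
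\]
is a bounded martingale. Comparing its means at $t=0$ and $t=\infty$ gives $f_\gamma=E\,P_{\xi_0/\rho_\gamma}f_{\gamma+1}$. By iteration $f_\gamma=E\,P_{S_m}f_{\gamma+m}$, where $S_m$ is the sum of the first $m$ terms of $T_\gamma$. For bounded continuous $\varphi$, the symmetry of $P_t$ now gives
\[
\int\varphi\,d\mu_\gamma=E\int P_{S_m}\varphi\,d\mu_{\gamma+m}.
\]
As $m\to\infty$ we have $S_m\to T_\gamma$ a.s., and $\mu_{\gamma+m}$ converges weakly to the point mass at $0$. The function $P_t\varphi(z)$ is bounded and jointly continuous in $(t,z)$, so the right side tends to $E\,P_{T_\gamma}\varphi(0)$.
\end{proof}

\subsection{Path coupling}\label{s:path}

From $U$ generate independent random variables $\sigma_1,\sigma_2,\dots$, where $\sigma_k$ is a series \eqref{T} with $\gamma=\beta k/2$ and with its own exponential variables. Define
\begin{equation}\label{tau}
\tau_{n,k}=\sum_{j=k}^{n-1}\sigma_j\quad\text{for }1\le k\le n,\qquad \tau_{n,0}=\infty.
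\end{equation}
These times decrease strictly in $k$, and $\tau_{n,n}=0$. They are $\FF_0$-measurable, so they are stopping times.

Let $1\le k\le n-1$. Given $\cB(\tau_{n,n}),\dots,\cB(\tau_{n,k+1})$, the process $\cB(\tau_{n,k+1}+\cdot)$ is a hyperbolic Brownian motion started at the last of these points, and it is independent of $\sigma_k$. By Lemma \ref{lem:step} and invariance under isometries, the move to $\cB(\tau_{n,k})$ is a $\mu_{\beta k/2}$-step. Likewise, given all the points up to $\cB(\tau_{n,1})$, the limit $q=\cB(\tau_{n,0})$ is uniform as seen from $\cB(\tau_{n,1})$, by rotation invariance.

Thus $b_j=\cB(\tau_{n,n-j})$, $0\le j\le n$, has the law of the walk, which is the first claim of Theorem \ref{thm:main}. In this coupling
\begin{equation}\label{circ}
\Circop=\Dirop\big(\cB(\theta_n(1-t)),\infty,q\big),\qquad\text{where }\theta_n(u)=\tau_{n,\lceil nu\rceil}.
\end{equation}

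\subsection{Clock comparison}\label{s:clock}

For $0<u\le1$ write $\bar u=\lceil nu\rceil/n$, so that $1\le\bar u/u\le1+\frac1{nu}$.

\begin{proposition}\label{prop:clock}
There is an a.s.~finite $C_0\ge1$ such that for all $n\ge3$ and $0<u\le1$,
\begin{equation}\label{clock}
|\theta_n(u)-\theta(\bar u)|\le C_0,\qquad
|\theta_n(u)-\theta(u)|\le C_0\,\frac{\log n}{nu}.
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{moments} we have $E\sigma_j=\nu/j$ and $\operatorname{Var}\sigma_j\le32(\beta j)^{-3}$. Hence the series $M_k=\sum_{j\ge k}(\sigma_j-\nu/j)$ converges a.s.~and in $L^2$, and its standard deviation $s_k$ is $O(1/k)$.

The variable $M_k/(2s_k)$ is a sum of independent terms $w(\xi-1)$, where $\xi$ is exponential with mean one and the squares of the weights $w$ add up to $1/4$. For $|w|\le1/2$ we have $Ee^{w(\xi-1)}=e^{-w}/(1-w)\le e^{w^2}$. Fatou's lemma therefore gives $Ee^{\pm M_k/(2s_k)}\le e^{1/4}$, and so
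\[
P\big(|M_k|>4s_k\log(k+1)\big)\le2e^{1/4}(k+1)^{-2}.
\]
By the Borel-Cantelli lemma, $|M_k|\le C\log(k+1)/k$ for all $k\ge1$.

For $k=\lceil nu\rceil$ we have
\[
\theta_n(u)-\theta(\bar u)=M_k-M_n+\nu\Big(\sum_{j=k}^{n-1}\frac1j-\log\frac nk\Big).
\]
The bracket lies in $[0,1/k]$, and $\log(k+1)/k$ decreases in $k$. It follows that $|\theta_n(u)-\theta(\bar u)|\le C\log(k+1)/k$, which gives the first bound. The second follows as well, because $nu\le k\le n$ and $0\le\theta(u)-\theta(\bar u)=\nu\log(\bar u/u)\le\frac{\nu}{nu}$.
\end{proof}

\section{Kernel bounds}\label{s:kernel}

This section concerns $\cB$ alone. Let $\omega(h)=\sqrt{h(1+|\log h|)}$ for $h>0$, and $\omega(0)=0$. The function $\omega$ is increasing, satisfies $\omega(hh')\le\omega(h)\omega(h')$, and $\omega(h)\ge h$ on $[0,1]$. We use three standard facts, see \citet[Chapters I and V]{RY}. Here $V$ is a standard real Brownian motion.
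\begin{itemize}
\item \emph{L\'evy's modulus of continuity.} Almost surely, for every finite $T$ there is a finite $C$ with $|V(t)-V(t')|\le C\omega(|t-t'|)$ for all $t,t'\in[0,T]$.
\item \emph{Time inversion.} The process $tV(1/t)$, set to $0$ at $t=0$, is a standard Brownian motion. In particular $V(t)/t\to0$ a.s.~as $t\to\infty$.
\item \emph{The Dambis-Dubins-Schwarz theorem.} On a possibly enlarged probability space, a continuous local martingale started at $0$ equals a standard Brownian motion evaluated at the quadratic variation of the martingale.
\end{itemize}

Say that $f:[0,\infty)\to\CC$ has \emph{rate} $\alpha$ if for every $\eps>0$ there is a finite $C$ such that
\[
|f(t)|\le Ce^{(\alpha+\eps)t},\qquad |f(t)-f(t')|\le Ce^{(\alpha+\eps)t}\,\omega(|t-t'|)
\]
for all $t,t'\ge0$ with $|t-t'|\le1$. Replacing $t$ by $t'$ in an exponent only changes $C$. So it is enough to check the case $t\le t'$, and rates add when functions are multiplied.

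\begin{lemma}\label{lem:rate}
Almost surely $y^a$ has rate $-a/2$ for every real $a$, and $\cB-q$ has rate $-1/2$.
\end{lemma}

\begin{proof}
Write $W(t)=tV(1/t)$, with $V$ a standard Brownian motion. For $1\le t\le t'\le t+1$ we have $1/t-1/t'\le t'-t$, so L\'evy's modulus for $V$ on $[0,1]$ gives
\[
|W(t')-W(t)|\le(t'-t)\,|V(1/t')|+t\,|V(1/t')-V(1/t)|\le C(1+t)\,\omega(t'-t).
\]
For $t<1$ the final bound holds by L\'evy's modulus for $W$ on $[0,2]$. By \eqref{sde} we have $y(t)^a=e^{aW(t)-at/2}$. The first claim now follows from $W(t)/t\to0$ and the inequality $|e^b-e^c|\le(e^b+e^c)|b-c|$.

Next, $x(t)=Z(A(t))$, where $Z$ is a standard Brownian motion and $A(t)=\int_0^ty(s)^2ds$. Let $0<\eps<1$ and $0\le t<t'\le\infty$, and put $h=\min(t'-t,1)$. Since $y^2$ has rate $-1$,
\[
A(t')-A(t)\le Ce^{-(1-\eps)t}\,h.
\]
In particular $A(\infty)$ is finite, and $q=x(\infty)=Z(A(\infty))$. L\'evy's modulus for $Z$ on $[0,A(\infty)]$ gives
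\[
|x(t')-x(t)|\le C\,\omega\big(e^{-(1-\eps)t}\big)\,\omega(h)\le Ce^{(-1/2+\eps)t}\,\omega(h).
\]
The cases $t'=\infty$ and $t'\le t+1$ together say that $x-q$ has rate $-1/2$. The same is true of $y$, and hence of $\cB-q=(x-q)+iy$.
\end{proof}

\begin{proposition}\label{prop:G}
Let $0<\eps\le1/8$. There is an a.s.~finite $C$ such that for all $0\le s\le t$,
\begin{equation}\label{G1}
|G(s,t)|\le Ce^{\eps(3s-t)}.
\end{equation}
If also $s',t'\ge0$ and $\max(|s-s'|,|t-t'|)\le h\le1$, then
\begin{equation}\label{G2}
|G(s,t)-G(s',t')|\le Ce^{\eps(3s-t)}\,\omega(h).
\end{equation}
\end{proposition}

\begin{proof}
We have $G(s,t)=f(s)g(t)$ with $f=y^{-1/2}$ and $g=(\cB-q)y^{-1/2}$. By Lemma \ref{lem:rate}, $f$ has rate $1/4$ and $g$ has rate $-1/4$. Since
\[
G(s,t)-G(s',t')=\big(f(s)-f(s')\big)g(t)+f(s')\big(g(t)-g(t')\big),
\]
both bounds hold with the exponent
\[
(\tfrac14+\eps)s-(\tfrac14-\eps)t=\eps(3s-t)-(\tfrac14-2\eps)(t-s)\le\eps(3s-t).\qedhere
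\]
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{s:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We use the stopping times \eqref{tau}. By Section \ref{s:path} only \eqref{main} remains to be proved. Fix $0<\eps\le1/8$ so small that $p=2\eps\nu\le1/4$, and note that
\[
e^{2\eps(3\theta(u)-\theta(v))}=u^{-3p}v^p.
\]
For $n\ge3$ and $0<v\le u\le1$ set
\[
D_n(u,v)=\big|G(\theta(u),\theta(v))-G(\theta_n(u),\theta_n(v))\big|^2,\qquad h=C_0\,\frac{\log n}{nv},
\]
with $C_0$ from Proposition \ref{prop:clock}. Then $h\ge\frac1{nv}\ge\frac1n$. We claim that
\begin{equation}\label{pointwise}
D_n(u,v)\le Cu^{-3p}v^p\,h\log n.
\end{equation}

Suppose that $h\le1$. By the second bound in \eqref{clock}, the two clocks differ by at most $h$ at both $u$ and $v$. So \eqref{pointwise} follows from \eqref{G2} and $\omega(h)^2\le h(1+\log n)$.

Suppose that $h>1$. Both clocks are nonincreasing, so \eqref{G1} applies to each of the two values of $G$. With the first bound in \eqref{clock} this gives
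\[
D_n(u,v)\le C\big(u^{-3p}v^p+\bar u^{-3p}\bar v^p\big)\le Cu^{-3p}v^p\,(1+\bar v/v).
\]
As $1+\bar v/v\le2+\frac1{nv}\le3h$, we again get \eqref{pointwise}.

Finally, \eqref{HS}, \eqref{circ} and \eqref{pointwise} give
\[
\|\res\Sineop-\res\Circop\|_{\HS}^2
\le C\,\frac{\log^2n}{n}\int_0^1\!\int_0^uu^{-3p}v^{p-1}\,dv\,du.
\]
The integral equals $\frac1{p(1-2p)}$, and \eqref{main} follows. For the last statement of the theorem take any $N\ge3$ such that $\log^4N$ exceeds the constant in \eqref{main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ev}]
Given two self-adjoint Hilbert-Schmidt operators with infinitely many eigenvalues of each sign, match their positive eigenvalues in decreasing order and their negative eigenvalues in increasing order. By the Hoffman-Wielandt inequality \citep{BE}, the sum of the squared differences is at most the squared Hilbert-Schmidt distance of the operators. Apply this to $\res\Sineop$ and $\res\Circop$.
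\end{proof}

\section{Dependence on $\beta$}\label{s:beta}

Changing $\beta$ is also a change of clock, so the same argument applies.

\begin{proof}[Proof of Theorem \ref{thm:beta}]
Use \eqref{HS} with $\tilde\theta(u)=\frac4{\beta'}\log(1/u)$, and Proposition \ref{prop:G} with $\eps=\min(\frac18,\frac\kappa{48})$. The constant there does not depend on $\beta$ or $\beta'$. Let $0<v\le u\le1$. If $s$ and $t$ are the values of either clock at $u$ and $v$, then $e^{2\eps(3s-t)}\le e^{6\eps s}\le u^{-1/2}$. At both $u$ and $v$ the clocks differ by at most $h=\delta(1+\log(1/v))$, and $h\ge\delta$. By \eqref{G2} if $h\le1$, and by \eqref{G1} if $h>1$, the integrand in \eqref{HS} is at most
\[
Cu^{-1/2}\,h\log(1/\delta)=C\delta\log(1/\delta)\cdot u^{-1/2}\big(1+\log(1/v)\big).
\]
The last factor is integrable on the unit square.
\end{proof}

\end{document}
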